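\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\GG}{\mathbb{G}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\cx}{cx}
\DeclareMathOperator{\EIP}{EIP}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Jt}{Jt}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
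\theoremstyle{remark}
\newtheorem*{Remark}{Remark}
\newtheorem*{Definition}{Definition}

\begin{document}

\title{Equal Images Modules and their Distribution in Auslander-Reiten Components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the equal images modules of an arbitrary finite group scheme $\cG$ and use this to sharpen Farnsteiner's finiteness theorem for regular Auslander-Reiten components of tree class $A_\infty$. If $\cG$ has complexity at least $3$, such a component contains at most one equal images module. In complexity $2$ the same holds apart from one family of Jordan types. For restricted Lie algebras and abelian group schemes the equal images modules of a component form the empty set, a single vertex or a cone. This trichotomy fails for $Q_8\times\ZZ/(2)$.
\end{abstract}

\maketitle

\section*{Introduction}
Let $\cG$ be a finite group scheme over an algebraically closed field $k$ of characteristic $p>0$, with algebra of measures $k\cG$. All modules are finite-dimensional. A $\cG$-module $M$ has the \emph{equal images property} if there are subspaces $M_1,\ldots,M_{p-1}\subseteq M$ such that
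\[ \alpha_K(t)^jM_K=M_j\otimes_kK \qquad (1\le j\le p-1)\]
for every $\pi$-point $\alpha_K:K[t]/(t^p)\lra K\cG$. These modules form a category $\EIP(\cG)$, which is closed under direct sums and quotients. Each of them has a constant Jordan type $\Jt(M)=\bigoplus_{i=1}^pa_i[i]$, where $[i]$ is the Jordan block of size $i$.

The notion is due to Carlson, Friedlander and Suslin \cite{CFS}, who studied $\ZZ/(p)\times\ZZ/(p)$. Farnsteiner \cite{Fa1} took it up for group schemes. He showed that, for $p\ge3$, the equal images modules of Frobenius kernels of reductive groups are sums of one-dimensional modules. Further results for infinitesimal groups can be found in \cite{Fa2,CF}. Our first theorem covers all groups and all primes. Let $\cG_\pi\subseteq\cG$ be the subgroup generated by all subgroups isomorphic to some $\GG_{a(s)}\times(\ZZ/(p))^m$. We say that $\cG$ has \emph{elementary type} if $\cG_\pi$ has a linearly reductive normal subgroup $\cN$ such that $\cG_\pi/\cN$ embeds into a vector group $\GG_a^m$.

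\begin{thmA} Suppose that $\cG$ is not linearly reductive.
\begin{enumerate}
\item If $\cG$ does not have elementary type, then $\EIP(\cG)$ consists of the modules on which $\cG_\pi$ acts trivially.
\item If $\cG$ has elementary type, then $k(\cG_\pi/\cN)\cong k[x_1,\ldots,x_r]/(x_1^p,\ldots,x_r^p)$, and $M\in\EIP(\cG)$ if and only if $\cN$ acts trivially on $M$ and all non-zero linear forms in the $x_i$ have the same image on $M$. If $\cG_\pi$ is normal in $\cG$, there is such a module on which $\cG_\pi$ acts non-trivially.
\end{enumerate}\end{thmA}

Our main concern is Theorem B of \cite{Fa1}. It assumes that $\cG$ has an abelian unipotent subgroup of complexity $\ge2$, and that $\Theta$ is a regular component of tree class $A_\infty$ of the stable Auslander-Reiten quiver. It asserts that $\Theta$ contains only finitely many equal images modules with $a_p=0$, all of them quasi-simple. If one of them also has $a_{p-1}=0$, then $\Theta\cap\EIP(\cG)$ is finite; the bound obtained in \cite[(5.1.4)]{Fa1} is the square of the dimension of that module. Exact answers are given there for components containing a one-dimensional module or certain $W$-modules. Later work of Worch \cite{Wo1,Wo2} exhibits cones of equal images modules in components of Kronecker and Beilinson algebras, whose Auslander-Reiten theory differs from that of $k\cG$.

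We replace both finiteness statements by uniqueness, under weaker hypotheses. Write $\cx(\cG)$ for the complexity of the trivial module and $\tau$ for the Auslander-Reiten translation. The \emph{cone} of a quasi-simple module $X\in\Theta$ consists of the modules of $\Theta$ all of whose quasi-composition factors are among $X,\tau X,\tau^2X,\ldots$.

\begin{thmB} Suppose that $\cx(\cG)\ge2$. Let $\Theta$ be a regular component of tree class $A_\infty$, and let $M\in\Theta\cap\EIP(\cG)$ have Jordan type $\bigoplus_{i=1}^pa_i[i]$.
\begin{enumerate}
\item If $a_p=0$, then $M$ is quasi-simple and is the only module of $\Theta\cap\EIP(\cG)$ without a block $[p]$.
\item If $\cx(\cG)\ge3$, or if $a_1,\ldots,a_{p-1}$ are not all equal, then $M$ is quasi-simple and $\Theta\cap\EIP(\cG)=\{M\}$.
\item Let $\cx(\cG)=2$, and let $d\ge1$ be such that $\HH^{2d}(\cG,k)$ contains a homogeneous system of parameters. Then $\Theta\cap\EIP(\cG)$ is infinite or has at most $d(d+1)/2$ elements. If $d=1$, it equals $\{M\}$ or is a cone.
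\end{enumerate}\end{thmB}

Part (2) applies in particular when $a_{p-1}=a_p=0$. One can take $d=1$ for abelian group schemes and, by \cite[(1.5)]{FS}, for restricted Lie algebras. The hypothesis $\cx(\cG)\ge2$ is necessary: by Theorem A, every module of the quaternion group $Q_8$ in characteristic $2$ has the equal images property.

It is natural to expect that $\Theta\cap\EIP(\cG)$ is always empty, a single vertex or a cone. This is false. The group $Q_8\times\ZZ/(2)$, for which $d=2$, has a regular component with exactly three equal images modules, so that the bound in (3) is attained. It has another one whose equal images modules are $M,\tau^2M,\tau^4M,\ldots$. We do not know whether such examples exist for odd $p$, nor whether regularity can be omitted from Theorem B. The underlying result on Heller shifts, Theorem \ref{heller}, requires no assumption on components.

Section 1 contains the proof of Theorem A. Section 2 treats truncated polynomial rings. Its main step is the computation of all Betti numbers of an equal images module in two variables. In Section 3 we pass to Heller shifts over $\cG$. In Section 4 we prove Theorem B, settle the case $\ZZ/(p)\times\ZZ/(p)$ completely, and construct the two examples.

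\section{Group schemes of elementary type}
A \emph{$\pi$-point} of $\cG$ is a flat algebra map $\alpha_K:K[t]/(t^p)\lra K\cG$, over an extension field $K$ of $k$, that factors through the algebra of an abelian unipotent subgroup of $\cG_K$. It is a \emph{$p$-point} if $K=k$. Augmentation ideals are denoted by $(k\cG)^\dagger$. We put
\[ A_r:=k[x_1,\ldots,x_r]/(x_1^p,\ldots,x_r^p),\qquad \fm:=\Rad(A_r).\]
A \emph{linear form} is a non-zero element of $\sum_ikx_i$. We use the following known facts.

\begin{enumerate}
\item[(F1)] The space $\Pi(\cG)$ of equivalence classes of $\pi$-points is naturally homeomorphic to $\Proj\HH^\bullet(\cG,k)$, and its closed points are represented by $p$-points \cite[(3.6),(4.7)]{FP2}. It has dimension $\cx(\cG)-1$ and is empty exactly when $\cG$ is linearly reductive. The classes along which a module $X$ is not projective form its cohomological support.
\item[(F2)] The map $\Pi(\cG_\pi)\lra\Pi(\cG)$ is surjective \cite[(1.3)]{Fa1}. Hence $\cx(\cG_\pi)=\cx(\cG)$.
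\item[(F3)] Let $u,v,w$ be commuting endomorphisms of a vector space, with $u^p=v^p=0$ and $w$ nilpotent. The space is free over $k[t]/(t^p)$ via $u$ if and only if it is free via $u+vw$ \cite[(2.2)]{FP1}. Thus the $p$-points of $A_r$ are given by the elements of $\fm\smallsetminus\fm^2$, and their classes by the lines in $\fm/\fm^2$.
\item[(F4)] A finite commutative group scheme embeds into a vector group if and only if its Verschiebung vanishes. It is then a product of groups $\GG_{a(s)}$ and $\ZZ/(p)$ \cite[IV, \S3, no.~6]{DG}, so that its algebra is some $A_r$.
\end{enumerate}

The following is a variant of \cite[(4.2)]{FP1} that keeps track of the operator and not only of its class.

\begin{Lem}\label{factor} Let $\alpha_K$ be a $\pi$-point of $\cG$, with $K$ algebraically closed, and put $u:=\alpha_K(t)$. There are a commutative local subalgebra $C\subseteq K\cG$ containing $u$, a subgroup $\cB\subseteq(\cG_\pi)_K$ with $K\cB\subseteq C$, and an element $b\in K\cB$ defining a $\pi$-point of $\cB$, such that
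\[ u-b\in(K\cB)^\dagger\Rad(C).\]
\end{Lem}

\begin{proof} Let $C:=K\cA$, where $\cA\subseteq\cG_K$ is abelian unipotent and $u\in K\cA$. Up to a Frobenius twist, the $p$-th power map of $C$ is the Hopf algebra map induced by the Verschiebung of $\cA$. Its kernel is therefore $(K\cB)^\dagger C$ for a subgroup $\cB\subseteq\cA$ with vanishing Verschiebung.

The homomorphisms $\GG_{a(s)}\lra\cG$ form a $k$-scheme of finite type \cite[(1.5)]{SFB}, and those with values in $\cG_\pi$ form a closed subscheme. The two have the same $k$-points, hence the same $K$-points. As $\cG(K)=\cG(k)$, fact (F4) gives $\cB\subseteq(\cG_\pi)_K$.

Write $K\cB=K[b_1,\ldots,b_m]/(b_1^p,\ldots,b_m^p)$. Since $u^p=0$, we have $u=\sum_ib_ic_i$ with $c_i\in C$. Let $\gamma_i\in K$ be the residue of $c_i$ and put $b:=\sum_i\gamma_ib_i$. Repeated application of (F3) shows that $K\cG$ is free via $b$. Hence $b\ne0$, and $b$ defines a $\pi$-point of $\cB$. \end{proof}

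Suppose that $\cG$ has elementary type. The semi-simple algebra $k\cN$ contains an idempotent $e$ that projects every module onto its $\cN$-invariants. It is central in $k\cG_\pi$, and
\[ A:=k\cG_\pi e\cong k(\cG_\pi/\cN)\cong A_r\]
is the principal block of $k\cG_\pi$. By (F2), $r=\cx(\cG)$. The functor $X\mapsto eX$ from $\cG$-modules to $A$-modules is exact and preserves projectives. We keep this notation for groups of elementary type.

\begin{Lem}\label{lift} For every linear form $\ell\in A$ there is a $p$-point $\alpha$ of $\cG_\pi$ such that $\alpha(t)e$ is a non-zero multiple of $\ell$ modulo $\fm^2$. If a $\cG$-module $X$ is projective along $\alpha$, then $eX$ is free over $k[\ell]$. \end{Lem}

\begin{proof} The projection $k\cG_\pi\lra A$ induces an isomorphism in cohomology, hence a homeomorphism $\Pi(\cG_\pi)\lra\Pi(\cG_\pi/\cN)$. It sends the class of $\alpha$ to that of $t\mapsto\alpha(t)e$. Both assertions now follow from (F1) and (F3), since $eX$ is a direct summand of $X|_{\cG_\pi}$. \end{proof}

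We denote by $\EIP(A_r)$ the category of $A_r$-modules $M$ such that $\ell M=\fm M$ for all linear forms $\ell$. By Nakayama's Lemma, an element $u\in\fm$ satisfies $uM=\fm M$ exactly when it maps $M/\fm M$ onto $\fm M/\fm^2M$. For $M\in\EIP(A_r)$ this holds for all $u\in\fm\smallsetminus\fm^2$. By the Nullstellensatz it continues to hold over extension fields. Commutativity then gives $u^jM=\fm^jM$ for all $j$.

\begin{proof}[Proof of Theorem A] If $\cG_\pi$ acts trivially on $M$, then all $\pi$-points act by zero, by Lemma \ref{factor}. Hence $M\in\EIP(\cG)$.

Let $M\in\EIP(\cG)$ be arbitrary, and put $M_0:=M$, $M_p:=(0)$. The algebra of a subgroup $\cE\cong\GG_{a(s)}\times(\ZZ/(p))^m$ is generated by elements $x$ that define $p$-points, and these satisfy $xM_j=M_{j+1}$. Hence each such $\cE$, and therefore $\cG_\pi$, stabilizes the flag $(M_j)$ and acts trivially on its factors.

If the action of $\cG_\pi$ is not trivial, then $M_1\ne(0)$, and so $M_1\ne M_2$. The group $\cG_\pi$ acts on $M/M_2$ through the vector group $\Hom_k(M/M_1,M_1/M_2)$. A $p$-point $\alpha$ of the kernel of this action would give $M_1=\alpha(t)M\subseteq M_2$. So the kernel is linearly reductive, and $\cG$ has elementary type. This proves (1).

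Now let $\cG$ have elementary type and $M\in\EIP(\cG)$. Since $\cG_\pi$ acts through a unipotent group, $\cN$ acts trivially. The elements $\alpha(t)e$ of Lemma \ref{lift} generate $\fm$ and all have image $M_1$. Hence $M_1=\fm M$ and $M\in\EIP(A)$.

Conversely, suppose that $M=eM$ belongs to $\EIP(A)$. Let $\alpha_K$ be a $\pi$-point. We may take $K$ algebraically closed and use the notation of Lemma \ref{factor}. As $be$ defines a $\pi$-point of $A$, we have $b^jM_K=\fm^jM_K$ for all $j$. In particular, the $C$-module $(K\cB)^\dagger M_K\subseteq\fm M_K$ equals $bM_K$. Consequently
\[ uM_K\subseteq bM_K\subseteq uM_K+\Rad(C)bM_K,\]
and Nakayama's Lemma gives $uM_K=bM_K$. Since $u$ and $b$ commute, $u^jM_K=b^jM_K=\fm^jM_K$. Thus $M\in\EIP(\cG)$.

Finally, let $\cG_\pi$ be normal. Then $I:=(k\cG_\pi)^\dagger k\cG=k\cG(k\cG_\pi)^\dagger$ is an ideal. Put $j:=r(p-1)-1$. Since $k\cG$ is free over $k\cG_\pi$, the $\cG$-module $I^j/I^{j+2}$ restricts to a sum of copies of $\fm^j$. Every linear form maps $\fm^j$ onto the socle $\fm^{j+1}\ne(0)$ of $A$. \end{proof}

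This recovers \cite[(4.3.6)]{Fa1} and supplies the case $p=2$.

\begin{Cor} Let $G$ be a connected reductive group that is not a torus, and let $n\ge1$. The Frobenius kernel $G_n$ has an equal images module that is not a sum of one-dimensional modules if and only if $p=2$, $n=1$, and all components of the root system of $G$ have type $A_1$. \end{Cor}

\begin{proof} By \cite[(1.6)]{Fa1}, $(G_n)_\pi$ is normal in $G_n$ with diagonalizable quotient. So we have to decide when $G_n$ has elementary type.

Suppose that it does. Each root vector $E_\beta$ defines a $p$-point and thus has non-zero image in the commutative algebra $A$. With $H_\beta:=[E_\beta,E_{-\beta}]$, the identity $[H_\beta,E_\beta]=2E_\beta$ forces $p=2$. If $n\ge2$, the divided power $E_\beta^{(2)}$ lies in $k(G_n)_\pi$, and $[E_\beta^{(2)},E_{-\beta}]=(H_\beta-1)E_\beta$ gives a contradiction. Adjacent simple roots $\beta,\gamma$ are excluded by $[E_\beta,E_\gamma]=\pm E_{\beta+\gamma}$.

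Conversely, under the stated conditions the $E_\beta$ and $H_\beta$ span a $p$-ideal with toral quotient, which is the Lie algebra of $(G_1)_\pi$. The $H_\beta$ span a central torus of this ideal, and the quotient by this torus is abelian with zero $p$-map. \end{proof}

\begin{Remark} We do not use the second part of \cite[Theorem A]{Fa1}, on modules of constant $j$-rank, which does not hold as stated. For $p\ge5$ the natural module of $\SL(3)_1$ has constant $3$-rank $0$, but not constant Jordan type. \end{Remark}

\section{Modules for truncated polynomial rings}
In this section $A=A_r$ with $r\ge2$. Every $M\in\EIP(A)$ satisfies $\fm^pM=(0)$, so it has no non-zero projective summand. The word \emph{stably} refers to the stable module category.

\subsection{Preliminaries} The first lemma expresses the fact that an equal images module in two variables is its own generic kernel \cite{CFS}. We include a proof.

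\begin{Lem}\label{kernel} Let $M\in\EIP(A)$, and let $x,y$ be independent linear forms.
\begin{enumerate}
\item Every non-zero $f\in\Hom_A(M,k)$ is stably non-zero over $k[y-\lambda x]$ for some $\lambda\in k$.
\item If a homomorphism $\varphi:X\lra M$ is stably a split epimorphism over $k[y-\lambda x]$ for all $\lambda\in k$, then $\varphi$ is surjective.
\end{enumerate}\end{Lem}

\begin{proof} (1) If $f$ is stably zero over $k[\ell]$, then it annihilates the kernel of $\ell$ on $M$. Suppose that this holds for all $\ell=y-\lambda x$. As $yM=xM$, there is a linear map $T:M\lra M$ with $xT=y$. Unless $\lambda$ is an eigenvalue of $T$, we have $\ker(y-\lambda x)=(T-\lambda)^{-1}\ker x$. For $v\in\ker x$, the rational function $\lambda\mapsto f((T-\lambda)^{-1}v)$ therefore vanishes. Expanding it at infinity shows that $f$ annihilates $U:=\sum_{i\ge0}T^i\ker x$. Thus $U\neq M$, and $T$ has an eigenvalue $\mu$ on $M/U$. Then $(T-\mu)M+\ker x\ne M$, so that $(y-\mu x)M\ne xM$, a contradiction.

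(2) Otherwise $f\varphi=0$ for some non-zero $f\in\Hom_A(M,k)$, which contradicts (1). \end{proof}

In particular, a non-zero $M\in\EIP(A)$ is not free over any $k[\ell]$. A short exact sequence of $A$-modules is \emph{locally split} if it splits over $k[\ell]$ for every linear form $\ell$. One implication of the next lemma is \cite[(5.1.3)]{Fa1}. The other is related to the additivity of degrees in \cite{Fa2}.

\begin{Lem}\label{ext} Let $(0)\lra N\lra E\lra M\lra(0)$ be locally split. Then $E\in\EIP(A)$ if and only if $M,N\in\EIP(A)$. \end{Lem}

\begin{proof} We have $\ell N=N\cap\ell E$, and $\ell M$ is the image of $\ell E$. This gives one implication. Now let $M,N\in\EIP(A)$, and let $E'\subseteq E$ be the preimage of $\fm M$. Then $\ell E/\fm N$ is a complement of $N/\fm N$ in $E'/\fm N$. Since $\ell$ has constant rank on $E$, the assignment $\ell\mapsto\ell E/\fm N$ is a morphism from $\mathbb P^{r-1}$ to the affine space of all such complements. It is therefore constant. \end{proof}

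\begin{Prop}\label{rank3} Let $r\ge3$ and $(0)\ne M\in\EIP(A)$. Then $\Omega^{2n}_A(M)\notin\EIP(A)$ for all $n\ge1$. \end{Prop}

\begin{proof} Choose $0\ne g\in\Hom_A(M,k)$. By Lemma \ref{kernel} and a linear change of variables, we may assume that $g$ is stably non-zero over $k[x_1]$. Let $\zeta\in\Ext^2_A(k,k)$ be the inflation of the periodicity class along $A\lra A/(x_2,\ldots,x_r)$. Consider the Yoneda product
\[ f:=\zeta^ng\in\Ext^{2n}_A(M,k)=\Hom_A(\Omega^{2n}_A(M),k).\]
Over $k[x_1]$ the class $\zeta$ is a stable isomorphism, so $f\ne0$. Over each $k[x_3-\lambda x_2]$ it vanishes, so $f$ is stably zero there. By Lemma \ref{kernel}, $\Omega_A^{2n}(M)\notin\EIP(A)$. \end{proof}

\subsection{Two variables} Let $A=k[x,y]/(x^p,y^p)$, and let $M\in\EIP(A)$ have Jordan type $\bigoplus_ia_i[i]$. The module
\[ \widehat M:=(\ker x)/x^{p-1}M\]
has dimension $s:=a_1+\cdots+a_{p-1}$. It is annihilated by $y^{p-1}$, because $y^{p-1}M=x^{p-1}M$. Let $\kappa$ be the dimension of the kernel of $y$ on $\widehat M$. Then $s\le(p-1)\kappa$, with equality exactly when $\widehat M$ is free over $k[y]/(y^{p-1})$.

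\begin{Prop}\label{betti} The Betti numbers $b_i:=\dim_k\Tor_i^A(k,M)$ are
\[ b_{2n}=b_0+n(\kappa+s),\qquad b_{2n+1}=b_{2n}+\kappa\qquad(n\ge0).\]
\end{Prop}

\begin{proof} Put $\epsilon(i):=1$ for odd $i$ and $\epsilon(i):=p-1$ for even $i$. Tensoring the periodic resolutions of $k$ over $k[x]$ and $k[y]$, we compute $\Tor^A(k,M)$ from the double complex $D_{ij}=M$ $(i,j\ge0)$ with differentials
\[ x^{\epsilon(i)}:D_{ij}\lra D_{i-1,j},\qquad(-1)^iy^{\epsilon(j)}:D_{ij}\lra D_{i,j-1}.\]
Take homology with respect to $x$ first. The result is $M/xM$ for $i=0$, it is $\widehat M$ for odd $i$, and it is $(\ker x^{p-1})/xM$ for even $i>0$. The element $y$ annihilates the first and the last of these. Hence, for all $j\geq 0$,
\[ \dim_kE^2_{ij}=\begin{cases}b_0&i=0,\\ \kappa&i\text{ odd},\\ s&i>0\text{ even}.\end{cases}\]
The formulas follow once we know that the spectral sequence degenerates at $E^2$.

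Let $m\in D_{ij}$ represent a class of $E^2_{ij}$. To extend $m$ to a cycle of the total complex, we must solve
\[ x^{\epsilon(i+1)}m'=\pm y^{\epsilon(j)}m\]
for $m'\in D_{i+1,j-1}$, and continue with $m'$ until the second index is $0$. If $i+j$ is odd, the two exponents agree at every step, and the equal images property provides a solution.

If $i$ and $j$ are even, we can solve $xm'=\pm y^{p-1}m$ with $m'\in\fm^{p-2}M$. Then $ym'\in x^{p-1}M$, so the next equation is solvable as well, and we are back at even indices. If $i$ and $j$ are odd, the first equation is solvable because $m$ represents a $d^1$-cycle, and it leads to even indices. \end{proof}

For $n\ge1$ let $W_n$ be the graded $A$-module with generators $v_1,\ldots,v_n$ of degree $0$ and relations
\[ xv_1=0,\qquad yv_i=xv_{i+1}\quad(1\le i<n),\qquad yv_n=0.\]
This is the module $W_{n,\min(n,p)}$ of \cite{CFS}. It vanishes in degrees $\ge p$, and in degree $j<p$ it has the basis $x^jv_i$ $(j<i\le n)$.

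\begin{Definition} A module $M\in\EIP(A)$ has \emph{$W$-type} if the graded module $\gr M=\bigoplus_j\fm^jM/\fm^{j+1}M$ is a direct sum of modules $W_n$ with $n\ge p-1$. \end{Definition}

If $w$ is the number of summands, then $a_1=\cdots=a_{p-1}=w$.

\begin{Thm}\label{rank2} For $M\in\EIP(A)$ the following statements are equivalent:
\begin{enumerate}
\item $\Omega_A^{2n}(M)\in\EIP(A)$ for some $n\ge1$.
\item $\Omega_A^{2n}(M)\in\EIP(A)$ for all $n\ge1$.
\item $\widehat M$ is free over $k[y]/(y^{p-1})$.
\item $M$ has $W$-type.
\end{enumerate}
In that case $\Jt(\Omega_A^{2n}(M))=\Jt(M)\oplus npa_1[p]$ for all $n\ge1$. \end{Thm}

\begin{proof} Put $N:=\Omega_A^{2n}(M)$. Proposition \ref{betti} gives $\dim_kN=\dim_kM+np^2\kappa$. As $M$ and $N$ are stably isomorphic over every $k[\ell]$, the Jordan type of $\ell$ on $N$ is $\Jt(M)\oplus np\kappa[p]$. Thus
\[ \dim_kN/\ell N=b_0+np\kappa,\qquad\dim_kN/\fm N=b_0+n(\kappa+s).\]
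So $N\in\EIP(A)$ if and only if $(p-1)\kappa=s$. This shows that (1), (2) and (3) are equivalent.

Put $F_j:=\ker x\cap\fm^jM$, so that $\widehat M=F_0/F_{p-1}$ and $yF_j\subseteq F_{j+1}$. Since $x\fm^{j+1}M=\fm^{j+2}M$, the space $F_j/F_{j+1}$ is the kernel of $x$ on $(\gr M)_j$. It has dimension $a_{j+1}$. The operator $y^{p-2}$ on $\widehat M$ is given by the map $F_0/F_1\lra F_{p-2}/F_{p-1}$, which can be computed in $\gr M$.

Assume (4). In $W_n$ we have $y^{p-2}v_1\ne0$ exactly when $n\ge p-1$. Hence $y^{p-2}$ has rank $a_1=s/(p-1)$ on $\widehat M$, and (3) follows.

Assume (3). As $y^{p-1-j}$ annihilates $F_j/F_{p-1}$, freeness gives $F_j/F_{p-1}=y^j\widehat M$. Hence $a_1=\cdots=a_{p-1}=\kappa$, and $y^{p-2}$ is injective on $F_0/F_1$. By Kronecker's classification of pencils (see \cite[(4.1)]{CFS}),
\[ (\gr M)_0\oplus(\gr M)_1\cong\bigoplus_{i=1}^{a_1}W_{n_i}/\fm^2W_{n_i}\]
for suitable $n_i\ge1$. The relations of $W_{n_i}$ have degree $1$, so we obtain a graded surjection $\bigoplus_iW_{n_i}\lra\gr M$. Each generator $v_1$ maps to a non-zero element of $F_0/F_1$, whence $n_i\ge p-1$. In degree $j<p$ both sides now have dimension $b_0-ja_1$, and (4) follows. The last assertion holds because $\kappa=a_1$. \end{proof}

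\section{Heller shifts over finite group schemes}
From now on $\cx(\cG)\ge2$. By Theorem A and Lemma \ref{kernel}, a non-zero module $M\in\EIP(\cG)$ is not projective along any $\pi$-point. So it has complexity $\cx(\cG)$ and no non-zero projective summand. We put
\[ S(M):=\{n\in\ZZ\ ;\ \Omega_\cG^{2n}(M)\in\EIP(\cG)\}.\]
The following result should be compared with \cite[(4.4.1),(4.4.4)]{Fa1}, where the values $|n|=1$ and $|n|\ge(\dim_kM)^2$ are excluded for modules with $a_{p-1}=a_p=0$.

\begin{Thm}\label{heller} Let $(0)\ne M\in\EIP(\cG)$, and suppose that $S(M)$ contains some $n\ge1$. Then $\cx(\cG)=2$, the group $\cG$ has elementary type, and the $A$-module $M$ has $W$-type. In particular $a_1=\cdots=a_{p-1}>0$. Moreover,
\[ \Jt(\Omega_\cG^{2n}(M))=\Jt(M)\oplus npa_1[p].\]
\end{Thm}

\begin{proof} Put $N:=\Omega^{2n}_\cG(M)$. If $\cG$ does not have elementary type, then $\cG_\pi$ acts trivially on $M$ and $N$. The Krull-Schmidt Theorem then gives $\Omega^{2n}_{\cG_\pi}(k)\cong k$, which contradicts (F2). So $\cG$ has elementary type. Now $N=eN$ is the sum of $\Omega_A^{2n}(M)$ and a projective $A$-module. The latter is zero because $N\in\EIP(A)$. Apply Proposition \ref{rank3} and Theorem \ref{rank2}. \end{proof}

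Applying this to $\Omega_\cG^{2n}(M)$ for a negative $n\in S(M)$ gives $|n|pa_1\le a_p$. Hence $S(M)$ is bounded below.

The Heller shifts over $\cG$ of a module of $W$-type may acquire projective summands over $A$. We control these by a Koszul complex.

\begin{Prop}\label{koszul} Let $\cG$ have elementary type and complexity $2$. Let $\zeta_i\in\HH^{2m_i}(\cG,k)$ $(i=1,2)$ be a homogeneous system of parameters, and let $M\in\EIP(\cG)$. Then
\[ m_1+m_2\in S(M)\iff m_1\in S(M)\text{ and }m_2\in S(M).\]
\end{Prop}

\begin{proof} Represent $\zeta_i$ by a surjection $X_i:=\Omega_\cG^{2m_i}(k)\lra k$ with kernel $L_i$. The tensor product of these two-term complexes yields an exact sequence
\[ (0)\lra L_1\otimes L_2\lra X_1\otimes X_2\lra X_1\oplus X_2\lra k\lra(0).\]
The support of the Carlson module $L_i$ is the zero locus of $\zeta_i$, so $L_1\otimes L_2$ is projective \cite[\S5.9]{Be}. Tensoring with $M$ gives a distinguished triangle
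\[ \Omega_\cG^{2m_1+2m_2}(M)\lra\Omega_\cG^{2m_1}(M)\oplus\Omega_\cG^{2m_2}(M)\stackrel{\varphi}{\lra}M\lra\Omega_\cG^{2m_1+2m_2-1}(M),\]
in which the $i$-th component of $\varphi$ has fibre $L_i\otimes M$.

Let $\ell$ be a linear form, and choose $\alpha$ as in Lemma \ref{lift}. One of the $\zeta_i$ does not vanish at the class of $\alpha$. Then $e(L_i\otimes M)$ is free over $k[\ell]$, so $e\varphi$ is stably a split epimorphism over $k[\ell]$. Consequently, every short exact sequence that represents the triangle becomes locally split upon applying $e$.

Suppose that $m_1+m_2\in S(M)$. The third map of the triangle defines an extension $E$ of $M$ by $\Omega_\cG^{2m_1+2m_2}(M)$. We have $eE=E$, and Lemma \ref{ext} and Theorem A give $E\in\EIP(\cG)$. Both modules $\Omega_\cG^{2m_i}(M)$ are direct summands of $E$.

Suppose that $m_1,m_2\in S(M)$. By Lemma \ref{kernel}, $\varphi$ is surjective. Its kernel belongs to $\EIP(\cG)$ by Lemma \ref{ext} and Theorem A, and it has $\Omega_\cG^{2m_1+2m_2}(M)$ as a direct summand. \end{proof}

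\begin{Cor}\label{prog} Let $\cx(\cG)=2$, and suppose that $\HH^{2d}(\cG,k)$ contains a system of parameters $\zeta_1,\zeta_2$. Let $(0)\neq M\in\EIP(\cG)$. If $n,n+jd\in S(M)$ for some $j\ge1$, then $n+d\NN_0\subseteq S(M)$. \end{Cor}

\begin{proof} We may assume $n=0$. By Theorem \ref{heller}, $\cG$ has elementary type. If $j\ge2$, Proposition \ref{koszul} for $\zeta_1,\zeta_2^{j-1}$ gives $d\in S(M)$. If $id\in S(M)$ for some $i\geq1$, the same result for $\zeta_1,\zeta_2^i$ gives $(i+1)d\in S(M)$. \end{proof}

\section{Equal images modules in Auslander-Reiten components}
The translation $\tau$ is the composite of $\Omega^2_\cG$ with the twist by a character \cite[\S5.1]{Fa1}. Characters are trivial on $\cG_\pi$. By Theorem A, an indecomposable module $M\in\EIP(\cG)$ therefore satisfies
\[ \tau^nM\in\EIP(\cG)\iff n\in S(M),\]
and $\tau^nM$ has the same Jordan type as $\Omega^{2n}_\cG(M)$. Complexity is constant on components, so all modules in the component of $M$ have complexity $\ge2$.

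\subsection{Proof of Theorem B} We first locate the equal images modules of a mesh.

\begin{Lem}\label{mesh} Let $(0)\lra\tau Z\lra E\lra Z\lra(0)$ be almost split, where $Z$ has complexity $\ge2$. Then $E\in\EIP(\cG)$ if and only if $Z,\tau Z\in\EIP(\cG)$. In that case $\Jt(E)=\Jt(Z)\oplus\Jt(\tau Z)$. \end{Lem}

\begin{proof} Suppose that $\cG$ does not have elementary type. Then $\EIP(\cG)$ is closed under submodules and quotients. By Theorem \ref{heller} it does not contain both $Z$ and $\tau Z$, so neither condition holds.

Otherwise we argue as in \cite[(8.5)]{CFP}. For a linear form $\ell$, the $\cG$-module $k\cG e\otimes_{k[\ell]}eZ$ has complexity $\le1$. Its canonical map to $Z$ is therefore not a split epimorphism, and so lifts to $E$. By adjunction, $eE\lra eZ$ splits over $k[\ell]$. Since $\cN$ acts trivially on $E$ exactly when it does so on both end terms, the assertion follows from Lemma \ref{ext} and Theorem A. \end{proof}

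Let $\Theta$ be a regular component of tree class $A_\infty$ that meets $\EIP(\cG)$. It has no periodic modules, so $\Theta\cong\ZZ[A_\infty]$. For a quasi-simple module $X\in\Theta$, let $X[l]$ be the module with quasi-composition factors $X,\tau X,\ldots,\tau^{l-1}X$, and put $X[0]:=(0)$. By regularity, the almost split sequences are
\[ (0)\lra(\tau X)[l]\lra X[l+1]\oplus(\tau X)[l-1]\lra X[l]\lra(0),\]
and the maps $X[l+1]\lra X[l]$ are surjective. One direction of the following lemma is the wing argument of \cite[(5.1.4)]{Fa1}.

\begin{Lem}\label{wing} We have $X[l]\in\EIP(\cG)$ if and only if $\tau^iX\in\EIP(\cG)$ for $0\le i<l$. In that case $\Jt(X[l])=\bigoplus_{i<l}\Jt(\tau^iX)$. \end{Lem}

\begin{proof} We use induction on $l$. If $X[l+1]\in\EIP(\cG)$, then so is its quotient $X[l]$, and by induction so is $(\tau X)[l-1]$. Lemma \ref{mesh} gives $(\tau X)[l]\in\EIP(\cG)$, whence $\tau^lX\in\EIP(\cG)$. The converse and the formula follow from the induction hypothesis and Lemma \ref{mesh}, applied to the same sequence. \end{proof}

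\begin{proof}[Proof of Theorem B] By Lemma \ref{wing}, there is a quasi-simple module $X\in\Theta\cap\EIP(\cG)$, and the elements of $\Theta\cap\EIP(\cG)$ correspond to the non-empty finite intervals of integers contained in $S(X)$. As $S(X)$ is bounded below, we may choose $X$ such that $\min S(X)=0$. If $S(X)=\{0\}$, then $\Theta\cap\EIP(\cG)=\{X\}$ and all assertions hold.

Otherwise, Theorem \ref{heller} shows that $\cx(\cG)=2$, and that there are $w\ge1$ and $c\ge0$ with
\[ \Jt(\tau^nX)=\bigoplus_{i=1}^{p-1}w[i]\oplus(c+npw)[p]\qquad\text{for all }n\in S(X).\]
By Lemma \ref{wing}, every module of $\Theta\cap\EIP(\cG)$ satisfies $a_1=\cdots=a_{p-1}$, and every one other than $X$ has $a_p>0$. This proves (1) and (2).

If $S(X)$ is finite, Corollary \ref{prog} shows that its elements are pairwise incongruent modulo $d$. It then has at most $d$ elements and contains at most $d(d+1)/2$ intervals. If $d=1$, the same result gives $S(X)=\NN_0$, so that $\Theta\cap\EIP(\cG)$ is the cone of $X$. \end{proof}

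\subsection{The group $\ZZ/(p)\times\ZZ/(p)$} Here we obtain a complete answer.

\begin{Cor} Let $p\ge3$ and $G=\ZZ/(p)\times\ZZ/(p)$. Let $M\in\EIP(G)$ be indecomposable, with component $\Theta$. If $M$ has $W$-type, then $\Theta\cap\EIP(G)$ is a cone. Otherwise $\Theta\cap\EIP(G)=\{M\}$. \end{Cor}

\begin{proof} The component $\Theta$ has tree class $A_\infty$ by \cite[Thm.~1]{Er}, and it is regular by \cite[(5.1.6)]{Fa1}. Theorem B applies with $d=1$. The intersection is thus a cone exactly when it contains $\tau M=\Omega^2_G(M)$. Now use Theorem \ref{rank2}. \end{proof}

For $n\ge p$, the module $W_{n,p-1}=W_n/\fm^{p-1}W_n$ does not have $W$-type. It is therefore the only equal images module of its component, as announced without proof at the end of \cite{Fa1}.

\subsection{The group $Q_8\times\ZZ/(2)$} Let $p=2$ and $G=Q\times\langle c\rangle$, where $Q=Q_8$ and $c$ has order $2$. Let $z\in Q$ be the involution. Then $G_\pi=\langle z,c\rangle$ is central, and $A=kG_\pi=k[x,y]/(x^2,y^2)$ with $x=z-1$ and $y=c-1$. We put $I:=\fm kG$ and $V:=G/G_\pi\cong\ZZ/(2)\times\ZZ/(2)$, so that $kG/I=kV$. We make three preliminary observations.

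(a) The indecomposable objects of $\EIP(A)$ are the modules $W_m\cong\Omega_A^{m-1}(k)$. Hence, for $M\in\EIP(G)$ and $n\ge0$, the module $\Omega^n_G(M)$ belongs to $\EIP(G)$ exactly when it is annihilated by $xy$.

(b) The generator $\eta\in\HH^1(\langle c\rangle,k)$ and the periodicity class $\zeta\in\HH^4(Q,k)$ form a system of parameters of $\HH^*(G,k)$. So we may take $d=2$. For $M\in\EIP(G)$, Proposition \ref{koszul} and Corollary \ref{prog} show that $\NN_0\subseteq S(M)$ whenever $S(M)$ contains both $1$ and $2$, or an odd number $\ge3$.

(c) All components have tree class $A_\infty$ \cite[Thm.~1]{Er}. The only non-regular one is that of $\Omega_G(k)$. Its almost split sequences split over $Q$, because $Q$ has complexity $1$. So each of its modules $Z$ restricts to a sum of copies of $kQ$ and $\Omega_Q^{\pm1}(k)$, and $\dim_kZ/xZ$ is divisible by $4$.

\begin{Prop} There is a regular component $\Theta$ of $G$ with a quasi-simple module $M$ such that $\Theta\cap\EIP(G)=\{\tau^{2n}M\ ;\ n\ge0\}$. \end{Prop}

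\begin{proof} The module $I\cong kG\otimes_AW_2$ and its shifts $\Omega_G^n(I)\cong kG\otimes_AW_{n+2}$ $(n\geq0)$ belong to $\EIP(G)$. Let $L\subseteq I$ be the submodule generated by $\sum_{q\in Q}q$. Then $L\cong k\otimes k\langle c\rangle$ and $\Omega^n_G(L)\cong\Omega_Q^n(k)\otimes k\langle c\rangle$. The quotient $M:=I/L$ lies in $\EIP(G)$ and has Jordan type $4[1]\oplus3[2]$.

Since $xL=(0)$ and $L\not\subseteq xI$, the inclusion $L\lra I$ is stably non-zero over $k[x]$. The same then holds for its shift $L\cong\Omega_G^4(L)\lra\Omega^4_G(I)$. A non-injective map from $L$ has its image in the $A$-socle $x\Omega^4_G(I)$, and is stably zero over $k[x]$. So the shift is injective, and $\Omega_G^4(M)$ is a quotient of $\Omega_G^4(I)$. Hence $2\in S(M)$.

Suppose that $1\in S(M)$. As $L$ is free over each $k[y-\lambda x]$, Lemma \ref{kernel} shows that $\Omega^2_G(I)\lra\Omega^2_G(M)$ is surjective. Then $\Omega^2_G(L)$ embeds into $\Omega^2_G(I)$ and is annihilated by $xy$. But $\Omega_Q^2(k)$ has Jordan type $[1]\oplus4[2]$ over $k[x]$, a contradiction.

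A negative $n\in S(M)$ would give $8|n|\le3$. By (b) and Corollary \ref{prog}, $S(M)=2\NN_0$.

If a cyclic module $kGv$ belongs to $\EIP(G)$, then $\ell v$ generates $Iv$ for every linear form $\ell$. This forces $Iv=(0)$, since otherwise some $\ell v$ would vanish in the one-dimensional top of $Iv$. As $M$ has two generators and $IM\ne(0)$, it is indecomposable. We have $\dim_kM/xM=7$, so its component is regular by (c).

Write $M=X[l]$. If $l\ge2$, Lemma \ref{wing} gives $0,1,2\in S(X)$, and (b) yields $1\in S(M)$. Hence $M$ is quasi-simple, and Lemma \ref{wing} completes the proof. \end{proof}

\begin{Prop} There is a regular component $\Theta$ of $G$ with a quasi-simple module $Z$ such that $\Theta\cap\EIP(G)=\{Z,\tau Z,Z[2]\}$. \end{Prop}

\begin{proof} Let $u_1,u_2$ generate $\Rad(kQ)$. Let $M$ be the $G$-module with generators $v_1,\ldots,v_5$ and the eight relators
\[ xv_1,\qquad yv_i+xv_{i+1}\ \ (1\le i\le4),\qquad yv_5,\qquad u_1v_3+yv_1,\qquad u_2v_3+yv_4.\]
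It is a quotient of $kG\otimes_AW_5$, so $M\in\EIP(G)$. Let $(c_1,\ldots,c_8)\in kG^8$ be a syzygy of these relators. The coefficients of $v_1,v_2,v_4,v_5$ give
\[ c_1x+(c_2+c_7)y=c_2x+c_3y=c_4x+(c_5+c_8)y=c_5x+c_6y=0.\]
As $kG$ is free over $A$, all $c_i$ lie in $I$. Thus $xy$ annihilates $\Omega^2_G(M)$, and $1\in S(M)$ by (a).

We have $M/IM\cong k\oplus(kV)^4$. Let $Z$ be an indecomposable summand of $M$ such that $Z/IZ$ is the sum of $k$ and a free $kV$-module. Then $0,1\in S(Z)$, and the component $\Theta$ of $Z$ is regular by (c).

We claim that $2\notin S(Z)$. Consider the $V$-modules $T^i:=\Ext^i_A(Z,k)$, on which $\HH^*(G_\pi,k)=k[\xi,\eta]$ acts by $V$-linear maps. Since $Z|_A$ is a sum of modules $\Omega^m_A(k)$ with $m\ge0$, the Koszul sequences
\[ (*)\qquad(0)\lra T^i\stackrel{(\xi,\eta)}{\lra}T^{i+1}\oplus T^{i+1}\lra T^{i+2}\lra(0)\qquad(i\ge0)\]
are exact. Let $P_\bullet$ be the minimal projective resolution of the $G$-module $Z$. The complex $C^j:=\Hom_A(P_j,k)$ consists of free $kV$-modules and has cohomology $T^j$. If $xy$ annihilates $\Omega_G^j(Z)$, then $\Omega^j_G(Z)\subseteq IP_{j-1}$, and the differential $C^{j-1}\lra C^j$ vanishes. This applies to $j=2$ and gives an exact sequence
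\[ (0)\lra T^0\lra C^0\lra C^1\lra T^1\lra(0).\]
So $T^0$ and $T^1$ are stably isomorphic to $k$ and $\Omega_V^{-2}(k)$, respectively.

Because $\eta$ is defined on $G$, the map $\eta:T^0\lra T^1$ is induced by a $G$-linear map $\Omega_G(Z)\lra Z$. It therefore factors through the free module $\Hom_A(\Omega_G(Z),k)=C^1$. The map $\xi:T^0\lra T^1$ is stably a class of $\HH^2(V,k)$. As $\Pi(V)$ is a projective line, this class vanishes along some $p$-point $\beta$ of $V$.

Let $n_i$ be the number of blocks $[1]$ of $T^i$ along $\beta$. Then $n_0=n_1=1$. Along $\beta$, the first map of $(*)$ is stably zero for $i=0$, whence $n_2=2n_1+n_0=3$. For $i=1$ we obtain $n_3\ge2n_2-n_1=5$. If $2\in S(Z)$, there would also be an exact sequence
\[ (0)\lra T^2\lra C^2\lra C^3\lra T^3\lra(0),\]
which gives $n_3=n_2$. This proves the claim.

By (b), $S(Z)$ contains no odd number $\geq3$. By Corollary \ref{prog}, any other element outside $\{0,1\}$ would force $2\in S(Z)$ or $3\in S(Z)$. Hence $S(Z)=\{0,1\}$. If $Z=X[l]$ with $l\ge2$, then $0,1,2\in S(X)$, and (b) would make $S(Z)$ infinite. So $Z$ is quasi-simple, and Lemma \ref{wing} gives the assertion. \end{proof}

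\begin{thebibliography}{CFS}
\bibitem[Be]{Be} D. Benson, \emph{Representations and Cohomology II}. Cambridge University Press, 1991.
\bibitem[CFP]{CFP} J. Carlson, E. Friedlander and J. Pevtsova, \emph{Modules of constant Jordan type}. J. Reine Angew. Math. \textbf{614} (2008), 191--234.
\bibitem[CFS]{CFS} J. Carlson, E. Friedlander and A. Suslin, \emph{Modules for $\ZZ/p\times\ZZ/p$}. Comment. Math. Helv. \textbf{86} (2011), 609--657.
\bibitem[CF]{CF} H. Chang and R. Farnsteiner, \emph{Varieties of elementary abelian Lie algebras and degrees of modules}. Represent. Theory \textbf{25} (2021), 90--141.
\bibitem[DG]{DG} M. Demazure and P. Gabriel, \emph{Groupes Alg\'ebriques I}. Masson, Paris, 1970.
\bibitem[Er]{Er} K. Erdmann, \emph{On Auslander-Reiten components for group algebras}. J. Pure Appl. Algebra \textbf{104} (1995), 149--160.
\bibitem[Fa1]{Fa1} R. Farnsteiner, \emph{Categories of modules given by varieties of $p$-nilpotent operators}. arXiv:1110.2706.
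\bibitem[Fa2]{Fa2} R. Farnsteiner, \emph{Representations of finite group schemes and morphisms of projective varieties}. arXiv:1401.8083.
\bibitem[FP1]{FP1} E. Friedlander and J. Pevtsova, \emph{Representation-theoretic support spaces for finite group schemes}. Amer. J. Math. \textbf{127} (2005), 379--420.
\bibitem[FP2]{FP2} E. Friedlander and J. Pevtsova, \emph{$\Pi$-supports for modules for finite group schemes}. Duke Math. J. \textbf{139} (2007), 317--368.
\bibitem[FS]{FS} E. Friedlander and A. Suslin, \emph{Cohomology of finite group schemes over a field}. Invent. Math. \textbf{127} (1997), 209--270.
\bibitem[SFB]{SFB} A. Suslin, E. Friedlander and C. Bendel, \emph{Infinitesimal $1$-parameter subgroups and cohomology}. J. Amer. Math. Soc. \textbf{10} (1997), 693--728.
\bibitem[Wo1]{Wo1} J. Worch, \emph{Categories of modules for elementary abelian $p$-groups and generalized Beilinson algebras}. arXiv:1206.1556.
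\bibitem[Wo2]{Wo2} J. Worch, \emph{AR-components for generalized Beilinson algebras}. arXiv:1401.5947.
\end{thebibliography}

\end{document}
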